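\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed}

\title{Tight Bounds on Induced-Universal Graphs for Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper proves that the smallest graph with an induced cycle of every length from $3$ to $n$ has $n+(\frac12+o(1))\log_2 n$ vertices. The previous bounds were $n+\Omega(\log\log n)$ and $n+\log_2 n+O(1)$. If the graphs for successive values of $n$ must be nested, we prove that the optimal number of additional vertices is of order $\sqrt n$, where the previous lower bound was of order $\sqrt[3]{n}$. These results settle two problems of Abrahamsen, Alstrup, Holm, Knudsen and St\"ockel. We also show that their bound of $2n-1$ for all $n$-vertex graphs of maximum degree two is not asymptotically optimal.
\end{abstract}

\section{Introduction}

A graph is \emph{induced-universal} for a family if it contains every member of the family as an induced subgraph. The least order of such a graph is the number of labels needed to name the vertices of any member injectively, so that adjacency can be decided from two labels alone~\cite{KNR}. This number is hard to determine even for very simple families.

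Consider the cycles of length at most $n$, and let $g(n)$ be the least order of an induced-universal graph for them. The longest cycle takes $n$ vertices, and the question is how many more are needed for all the others. Abrahamsen et al.~\cite{AAHKS} proved that
\[
 n+\Omega(\log\log n)\le g(n)\le n+\log n+O(1).
\]
Here and below, logarithms are to base~2.

They also considered decoders that are not told $n$. These correspond to nested sequences of universal graphs. In that setting they showed that $n+O(\sqrt n)$ vertices suffice, and that $n+\Omega(\sqrt[3]{n})$ are needed for infinitely many $n$. They posed the tightening of both gaps as open problems.

The difficulty with lower bounds is that an additional vertex can have many neighbours on the long cycle, and so can create many induced cycles. We therefore count the arcs of the long cycle that are \emph{omitted}. As induced cycles are listed one after another, the union of their omitted arcs can grow only by using a new vertex or by merging two arcs. Each vertex pays for at most two such steps. Both lower bounds follow from this fact, and a construction that uses almost every vertex twice shows that the factor two is correct.

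\begin{framed}
\noindent\emph{Contributions:}

\noindent * We prove that $\frac12\log n-2<g(n)-n\le\frac12\log n+O(\sqrt{\log n})$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}).

\noindent * We prove that a nested sequence needs more than $n+\frac12\sqrt n-1$ vertices for infinitely many $n$ (Theorem~\ref{thm:nested}). This matches the order of the known upper bound.

\noindent * We deduce that the maximum number of distinct lengths of induced cycles in an $N$-vertex graph is $N-(\frac12+o(1))\log N$ (Corollary~\ref{cor:lengths}).

\noindent * We give an induced-universal graph of order $(2-\varepsilon)n+O(\sqrt n)$ for the $n$-vertex graphs of maximum degree two (Theorem~\ref{thm:two}). The constant $\varepsilon>0$ is very small, and we do not determine the optimum for this larger family.
\end{framed}

\section{Motivation}\label{sec:motivation}

We start with three ways of attaching vertices to an $n$-cycle $C$. We describe them informally here and return to them in Section~\ref{sec:revisited}.

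\paragraph{(a) Ears.} Choose edge-disjoint arcs of lengths $2^i+2$, and join a new vertex to the two ends of each. Replacing the $i$th arc by its new vertex shortens $C$ by $2^i$. The choices are independent, so each vertex supplies one binary digit. This suggests that $\log n$ vertices are needed.

\paragraph{(b) A fan.} Join one new vertex to vertices of $C$ at successive distances $1,2,3,\dots$. This gives about $\sqrt{2n}$ different lengths. Thus $t$ new vertices can create far more than $2^{O(t)}$ lengths.

\paragraph{(c) One vertex at two scales.} Let $K,J,K'$ be consecutive arcs, with $J$ much longer than the other two. Join $x$ to the ends of $K$. Join $x'$ to the ends of $K'$ and to the second vertex of $K$. Then $x'$ can replace $K'$, provided that $x$ replaces $K$ and so removes the third neighbour of $x'$. Alternatively, $x'$ can jump from that third neighbour to the far end of $K'$, omitting all of $J$. The price of this second use is that $K$ and $K'$ are no longer independent.

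\section{Induced Cycles over a Base Cycle}

All graphs are simple, and are finite unless stated otherwise. The length $|Z|$ of a path or cycle $Z$ is its number of edges.

In this section and the next, $C$ is an induced cycle of a graph $G$. We call $C$ the \emph{base} and the vertices outside it \emph{outer}, and we write $t$ for the number of outer vertices.

\begin{definition}[Omitted Edges and Boundary]
For an induced cycle $Z$ of $G$, let $D(Z)=E(C)\setminus E(Z)$, and let $W(Z)$ be the set of outer vertices on $Z$. For $U\subseteq E(C)$, the boundary $\partial U$ is the set of vertices incident with exactly one edge of $U$.
\end{definition}

A proper subset $U$ of $E(C)$ is a union of $|\partial U|/2$ disjoint arcs. In particular, $|\partial U|$ is always even, and only $\emptyset$ and $E(C)$ have empty boundary.

\begin{lemma}[Outer Vertices and Omitted Edges]\label{lem:basic}
Let $Z$ be an induced cycle.
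\begin{enumerate}
\item[(i)] $|D(Z)|\le |C|-|Z|+2|W(Z)|$.
\item[(ii)] If $c\in V(C)$ is adjacent in $G$ to a vertex of $W(Z)$, then $c$ is incident with an edge of $D(Z)$.
\item[(iii)] If $c\in\partial D(Z)$, then an edge of $Z$ joins $c$ to a vertex of $W(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is induced, every edge of $E(Z)\setminus E(C)$ has an end in $W(Z)$. Hence there are at most $2|W(Z)|$ such edges, which gives (i). In (iii), exactly one of the two edges of $Z$ at $c$ belongs to $C$, so the other ends in $W(Z)$. If (ii) failed, both edges of $C$ at $c$ would belong to $Z$. Then $c$ would lie on $Z$ and have three neighbours on it, although $Z$ is induced. \qed
\end{proof}

\section{Bounding the Number of Outer Vertices}

Our strategy is to show that the set of omitted edges can be enlarged at most $2t$ times, and then to choose cycles that enlarge it slowly.

\subsection{Chains}

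\begin{definition}[Chain]
For induced cycles $Z_1,\dots,Z_k$ and $0\le i\le k$, put
\[
 U_i=\bigcup_{j\le i}D(Z_j),\qquad W_i=\bigcup_{j\le i}W(Z_j),\qquad
 \Phi_i=2|W_i|-\tfrac12|\partial U_i| .
\]
The sequence is a chain if $\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k$.
\end{definition}

\begin{lemma}[Chains are Short]\label{lem:chain}
In every chain, $0=\Phi_0<\Phi_1<\dots<\Phi_k\le 2t$ and $|W_i|\le\Phi_i$. In particular, $k\le 2t$.
\end{lemma}

\begin{proof}
Fix $i\ge1$ and let $r=|W_i\setminus W_{i-1}|$. Consider a vertex $c\in\partial U_i\setminus\partial U_{i-1}$. It meets exactly one edge of $U_i$ and is not in $\partial U_{i-1}$, so it meets no edge of $U_{i-1}$. Hence $c\in\partial D(Z_i)$. By Lemma~\ref{lem:basic}(iii), an edge of $Z_i$ joins $c$ to an outer vertex $x$. By Lemma~\ref{lem:basic}(ii), applied to $Z_1,\dots,Z_{i-1}$, we have $x\notin W_{i-1}$. Each such $x$ lies on only two edges of $Z_i$, so
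\begin{equation}\label{eq:new}
 |\partial U_i\setminus\partial U_{i-1}|\le 2r .
\end{equation}
Summing over the first $i$ steps gives $|\partial U_i|\le2|W_i|$, and thus $|W_i|\le\Phi_i\le 2t$.

If $r\ge1$, then \eqref{eq:new} gives $\Phi_i-\Phi_{i-1}\ge r$. If $r=0$, it gives $\partial U_i\subseteq\partial U_{i-1}$, and we need this inclusion to be strict. Suppose the two boundaries are equal. Then the nonempty set $U_i\setminus U_{i-1}$ has empty boundary, so it is $E(C)$. This forces $U_{i-1}=\emptyset$ and $i=1$. But then $Z_1$ has no outer vertex, so $Z_1=C$ and $U_1=\emptyset$, a contradiction.

Finally, the $\Phi_i$ are integers, so $k\le 2t$. \qed
\end{proof}

\subsection{A Single Graph}

We allow some lengths to be missing, as this is needed for Corollary~\ref{cor:lengths}.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $|C|=n$, and suppose that at most $\mu$ of the integers $3,\dots,n$ are not lengths of induced cycles of $G$. Then
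\[
 n+t<(\mu+5)\,4^t .
\]
In particular, $g(n)>n+\frac12\log(n/5)$ for all $n\ge3$.
\end{theorem}

\begin{proof}
Given $Z_1,\dots,Z_{i-1}$, let $Z_i$ be a longest induced cycle of length less than $n-|U_{i-1}|$, and stop if there is none. Then $|D(Z_i)|>|U_{i-1}|$, so we obtain a chain $Z_1,\dots,Z_k$. Also $|Z_i|\ge n-|U_{i-1}|-1-\mu$. By Lemmas~\ref{lem:basic}(i) and~\ref{lem:chain},
\begin{equation}\label{eq:double}
 |U_i|+\mu\le 2\bigl(|U_{i-1}|+\mu\bigr)+2\Phi_i+1 .
\end{equation}

Let $f(j)=(\mu+5)2^j-2j-5$. Then $f(0)=\mu$ and $f(j)=2f(j-1)+2j+1$, so $f$ is increasing on the nonnegative integers. Since $\Phi_{i-1}\le\Phi_i-1$, induction using \eqref{eq:double} gives $|U_i|+\mu\le f(\Phi_i)$.

When the process stops, every length from $3$ to $n-|U_k|-1$ is missing. Therefore
\[
 n\le|U_k|+\mu+3\le f(2t)+3=(\mu+5)4^t-4t-2 .
\]
The bound on $g(n)$ is the case $\mu=0$. \qed
\end{proof}

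\subsection{Nested Graphs}

\begin{definition}[Nested Sequence]
A nested sequence consists of graphs $G_3,G_4,\dots$ such that each $G_n$ contains an induced $n$-cycle and is an induced subgraph of $G_{n+1}$.
\end{definition}

Each $G_n$ is then induced-universal for the cycles of length at most $n$. Abrahamsen et al.~\cite{AAHKS} construct a nested sequence with $|V(G_n)|=n+O(\sqrt n)$. The next theorem shows that this order cannot be improved.

\begin{theorem}[Nested Lower Bound]\label{thm:nested}
For every nested sequence and every $n\ge3$,
\[
 \max_{3\le m\le n}\bigl(|V(G_m)|-m\bigr)>\tfrac12\sqrt n-1 .
\]
Consequently, $|V(G_m)|>m+\frac12\sqrt m-1$ for infinitely many $m$.
\end{theorem}

\begin{proof}
Let $T$ be the maximum. Take $G=G_n$, with an induced $n$-cycle $C$ as base, so that $t\le T$. We build a chain, writing $A_i=E(C)\setminus U_i$.

If $A_{i-1}\subseteq E(G_3)$, stop. Otherwise let $m\ge4$ be least with $A_{i-1}\subseteq E(G_m)$, and let $Z_i$ be an induced $(m-1)$-cycle of $G_{m-1}$. It is also induced in $G$. Some edge of $A_{i-1}$ lies outside $G_{m-1}$, so $Z_i$ extends the chain.

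The cycle $Z_i$ misses at most $T+1$ vertices of $G_m$. Since $Z_i$ is induced, every edge of $A_{i-1}\setminus E(Z_i)$ has an end among these vertices. Each of them lies on at most two edges of $C$. Hence $|A_i|\ge|A_{i-1}|-2(T+1)$.

By Lemma~\ref{lem:chain}, we stop after $k\le2T$ steps. The edges of $A_k$ form a subgraph of $G_3$ with maximum degree at most two, so $|A_k|\le T+3$. Thus
\[
 n\le 4T(T+1)+T+3<4(T+1)^2 .
\]
For the last assertion, note that an index $m\le n$ attaining the maximum must tend to infinity with $n$. \qed
\end{proof}

\section{Construction}

We now match Theorem~\ref{thm:lower}. A \emph{coarse} part, with about $\frac12\log n$ outer vertices, shortens the base by any prescribed amount up to a small relative error. A much cheaper \emph{fine} part removes the error.

\subsection{Modules}

\begin{definition}[Module]
A module is a graph with a distinguished induced path, its spine. The length of the module is the length of the spine, and its cost is the number of vertices outside the spine. A route is an induced path between the two ends of the spine. If a module of length $L$ has a route of length $L-s$, then $s$ is a saving of the module.
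\end{definition}

Every module has saving $0$. We put modules \emph{in series} by identifying the last vertex of each spine with the first vertex of the next. A concatenation of routes is again a route, so lengths, costs and savings add.

\begin{example}[Ear]
Take a spine of length $s+2$ and join one new vertex to its ends. This module has cost $1$ and savings $0$ and $s$.
\end{example}

\begin{example}[Selector]
Let $m\ge2$ and $R\ge4$. Take disjoint paths $Q_0,\dots,Q_{m-1}$ with $|Q_a|=1+aR$, and four vertices $p,p',q',q$. Form the spine
\[
 p,\;p',\;Q_0,\;\dots,\;Q_{m-1},\;q',\;q
\]
by joining consecutive items with single edges. Join a new vertex $y$ to $p$ and to the first vertex of every $Q_a$. Join a new vertex $y'$ to $q$ and to the last vertex of every $Q_a$.

This module has cost $2$ and length $2m+3+Rm(m-1)/2\le m^2R$. For each $a$, the path $p,y,Q_a,y',q$ is a route of length $5+aR$. These routes give $m$ nonnegative savings in arithmetic progression with difference $R$.
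\end{example}

\subsection{The Fine Module}

\begin{lemma}[Intervals of Savings]\label{lem:fine}
Let $b,m\ge2$ and $H\ge0$ be integers, and put $R_h=2^bm^h$. There are a module of cost $b+2H$ and length at most $3mR_H$, and integers $0=A_0\le\dots\le A_H$, such that for $0\le h\le H$:
\begin{enumerate}
\item[(i)] $A_h\le2mR_h$;
\item[(ii)] every integer in $[A_h,A_h+R_h)$ is a saving.
\end{enumerate}
Moreover, the saving $A_H+R_H-1$ corresponds to a route of length $2b+5H$.
\end{lemma}

\begin{proof}
Put in series the ears with savings $1,2,\dots,2^{b-1}$ and the selectors with parameters $(m,R_i)$ for $0\le i<H$. We have $\sum_{i<h}m^2R_i\le2mR_h$ for every $h$. The ears have total length $2^b-1+2b\le2R_0$, so the whole module has length at most $3mR_H$.

Let $A_h$ be the sum, over the first $h$ selectors, of the least terms of their progressions. Then (i) holds. For (ii), follow the spine in the remaining selectors. The ears and the first $h$ selectors give all savings
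\[
 A_h+c+\sum_{i<h}a_iR_i\qquad(0\le c<2^b,\ \ 0\le a_i<m),
\]
and these fill the interval. For $h=H$, the largest of them uses two edges in each ear and five in each selector. \qed
\end{proof}

\subsection{The Coarse Module}

Fix integers $w\ge2$ and $L\ge4^{(w+1)^2}$. Let $v=p(w+1)$ be the largest multiple of $w+1$ with $4^v\le L$, so that $p\ge w+1$. Define
\begin{align*}
 \Lambda&=2^v-1+2^{2v-w-1}, & u&=\lfloor L/\Lambda\rfloor, & B&=u\,2^{v-w},\\
 S_0&=u(2^v-1), & S_1&=S_0+B\,2^{v-1}=u\Lambda .
\end{align*}
Since $2^{2v-w-1}\le\Lambda\le2^{2v-w}$ and $4^v\le L<4^{v+w+1}$, we have
\begin{equation}\label{eq:param}
 2^w\le u<2^{3w+3},\qquad S_1\le L<(1+2^{-w})S_1 .
\end{equation}

We need an ordering in which nearby indices receive distant ranks. Define a permutation $\rho$ of $\{0,\dots,v-1\}$ by
\[
 \rho\bigl(a(w+1)+c\bigr)=cp+a\qquad(0\le a<p,\ \ 0\le c\le w).
\]
Two distinct indices at distance at most $w$ have different values of $c$, and their values of $a$ differ by at most one. Therefore
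\begin{equation}\label{eq:rank}
 0<|i-j|\le w\quad\Longrightarrow\quad|\rho(i)-\rho(j)|\ge p-1\ge w .
\end{equation}

\paragraph{The spine.} From left to right, the spine consists of paths
\[
 K_0,\;J_1,\;K_1,\;\dots,\;J_{v-1},\;K_{v-1},
\]
where consecutive paths share an end vertex and
\[
 |K_i|=u\,2^{\rho(i)}+2,\qquad |J_j|=B\,2^{j-1}-1 .
\]
Their total length is $S_1-B+v+1$, which is at most $L$ because $B\ge2^v$. We extend the spine on the right to length exactly $L$. Note that $|K_i|\ge2w+2$.

\paragraph{The other vertices.} For each $i$, add a vertex $x_i$ adjacent to both ends of $K_i$. For each $j$ with $0<|i-j|\le w$ and $\rho(j)<\rho(i)$, give $x_i$ one more neighbour, its \emph{port} in $K_j$. This is the vertex of $K_j$ at distance $|i-j|$ from its left end if $j<i$, and from its right end if $j>i$. Every port is an interior vertex of its path $K_j$.

Finally, add one vertex adjacent to both ends of the spine. There are no other edges. The module has cost $v+1\le\frac12\log L+1$, and the last vertex gives it the saving $L-2$.

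\begin{definition}[Round Integer]
An integer is round if it equals $M2^e$ for integers $0\le M<2^w$ and $e\ge0$.
\end{definition}

\begin{lemma}[Small Savings]\label{lem:small}
If $N$ is round and $1\le N<2^v$, then $u(N-1)$ is a saving.
\end{lemma}

\begin{proof}
Write $N=M2^e$ as in the definition. The binary expansion of $N-1$ has ones in all positions below $e$, and zeros in all positions from $e+w$ on. Let $I$ be the set of indices $i$ for which it has a one in position $\rho(i)$. For every $i\in I$, replace the interior of $K_i$ by $x_i$. This shortens the spine by $u(N-1)$.

Suppose that $i\in I$ and that $x_i$ has a port in $K_j$. By \eqref{eq:rank}, $\rho(j)\le\rho(i)-w<e$. So $j\in I$, and the port has been removed. Hence the path is induced. \qed
\end{proof}

\begin{lemma}[Large Savings]\label{lem:large}
If $N$ is round and $0\le N<2^{v-1}$, then $S_0+BN$ is a saving.
\end{lemma}

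\begin{proof}
Partition $\{0,\dots,v-1\}$ into intervals, called blocks, by putting $j-1$ and $j$ together exactly when $N$ has a one in position $j-1$. Since $N$ is round, each block $[\alpha,\beta]$ satisfies $\beta-\alpha\le w$. Choose a \emph{bridge} and two \emph{feet} for each block:
\begin{itemize}
\item If $\alpha=\beta$, the bridge is $x_\alpha$. Its feet are the ends of $K_\alpha$.
\item If $\rho(\alpha)<\rho(\beta)$, the bridge is $x_\beta$. Its feet are its port in $K_\alpha$ and the right end of $K_\beta$.
\item If $\rho(\alpha)>\rho(\beta)$, the bridge is $x_\alpha$. Its feet are the left end of $K_\alpha$ and its port in $K_\beta$.
\end{itemize}
In every block, replace the spine vertices strictly between the feet by the bridge. The block $[\alpha,\beta]$ shortens the path by
\[
 \sum_{i=\alpha}^{\beta}|K_i|+\sum_{j=\alpha+1}^{\beta}|J_j|-(\beta-\alpha)-2
 \;=\;u\sum_{i=\alpha}^{\beta}2^{\rho(i)}+B\sum_{j=\alpha+1}^{\beta}2^{j-1}.
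\]
The sum over all blocks is $S_0+BN$.

It remains to show that the path is induced. The spine is induced and the bridges are pairwise nonadjacent. So it suffices to check that every surviving neighbour of a bridge $x_i$ is one of its feet. Each end of $K_i$ is either a foot of $x_i$ or has been removed.

Now suppose that the port of $x_i$ in $K_j$ survives. By symmetry, assume $j<i$. Let $[\alpha,\beta]$ be the block containing $j$. A vertex of $K_j$ can survive in only two cases: $j=\alpha$ and the vertex is within distance $\beta-\alpha$ of the left end of $K_j$, or $j=\beta$ and it is within that distance of the right end. The port is at distance $i-j\le w$ from the left end, and hence more than $w$ from the right end. So $j=\alpha$ and $i-j\le\beta-\alpha$, which means that $\alpha<i\le\beta$. Thus $x_i$ is the bridge of this same block. It follows that $i=\beta$, and the port is one of its feet. \qed
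\end{proof}

\begin{lemma}[Savings are Dense]\label{lem:coarse}
For every integer $d$ with $0\le d\le L$, the coarse module has a saving $s$ with
\[
 0\le d-s<2^{3w+3}+2^{1-w}d .
\]
\end{lemma}

\begin{proof}
For real $z\ge0$, let $N(z)$ be obtained from $\lfloor z\rfloor$ by keeping its $w$ leading binary digits and setting any others to zero. Then $N(z)$ is round, $N(z)\ge1$ if $z\ge1$, and
\[
 0\le z-N(z)<\max(1,2^{1-w}z).
\]

If $d<S_0$, put $z=d/u+1<2^v$. Lemma~\ref{lem:small} gives the saving $s=u(N(z)-1)$, and
\[
 0\le d-s<\max\bigl(u,2^{1-w}(d+u)\bigr)\le u+2^{1-w}d .
\]
The claim follows from \eqref{eq:param}.

If $S_0\le d<S_1$, put $z=(d-S_0)/B<2^{v-1}$. Lemma~\ref{lem:large} gives the saving $s=S_0+BN(z)$. Since $B\le2^{1-w}S_0$, we obtain $0\le d-s<2^{1-w}d$.

If $S_1\le d\le L$, apply Lemma~\ref{lem:large} with $N=(2^w-1)2^{v-1-w}$. The resulting saving satisfies $(1-2^{-w})S_1\le s\le S_1$. By \eqref{eq:param}, $0\le d-s<2^{1-w}S_1\le2^{1-w}d$. \qed
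\end{proof}

\subsection{Combining the Modules}

\begin{theorem}[Upper Bound]\label{thm:upper}
$g(n)\le n+\frac12\log n+O(\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Let $n$ be large, and put
\[
 a=\bigl\lfloor\tfrac14\sqrt{\log n}\bigr\rfloor,\qquad m=2^a,\qquad w=2a+5,\qquad b=3w+4 .
\]
With $R_h=2^bm^h$, let $H\ge0$ be largest such that $3mR_H\le n/2$. Then $n<6m^2R_H$ and $H=O(\sqrt{\log n})$. Take the fine module of Lemma~\ref{lem:fine}, and let $\ell\le n/2$ be its length.

Put $L=n-2-\ell\ge n/3$. Since $4^{(w+1)^2}=n^{1/2+o(1)}$, the coarse module with parameters $w,L$ exists. Put the two modules in series, and join a new vertex to the two ends of the combined spine. The spine and this vertex form an induced $n$-cycle $C$, and every saving $d$ of the combined module gives an induced cycle of length $n-d$.

We claim that every integer $d$ with $0\le d\le L+A_H$ is a saving. Let $h$ be largest with $A_h\le d$. If $h<H$, then
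\[
 d<A_{h+1}\le2m^2R_h\le2mR_H\le n/3\le L .
\]
If $h=H$, then $d-A_h\le L$ and $d<n<6m^2R_h$. In both cases $d<6m^2R_h$, and Lemma~\ref{lem:coarse} applies to $d-A_h$. It gives a coarse saving $s$ with
\[
 0\le d-A_h-s<2^{3w+3}+2^{1-w}\cdot6m^2R_h=\tfrac12R_0+\tfrac38R_h<R_h .
\]
So $d-s$ is a saving of the fine module, which proves the claim.

The coarse saving $L-2$, together with the last interval of Lemma~\ref{lem:fine}, gives all further savings up to $L-2+A_H+R_H-1$. We therefore have induced cycles of all lengths from $q=2b+5H+4$ to $n$.

Finally, add one vertex whose neighbours on $C$ lie at successive distances $1,2,\dots,q$. They fit on $C$ because $q=O(\sqrt{\log n})$. Two consecutive neighbours at distance $j$ give an induced cycle of length $j+2$, so all the remaining lengths occur. At most $\frac12\log n+b+2H+2$ vertices lie outside $C$. \qed
\end{proof}

\begin{corollary}[Number of Induced Cycle Lengths]\label{cor:lengths}
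The maximum number of distinct lengths of induced cycles in an $N$-vertex graph is $N-(\frac12+o(1))\log N$.
\end{corollary}

\begin{proof}
For the lower bound, add isolated vertices to a graph from Theorem~\ref{thm:upper}. For the upper bound, take a longest induced cycle as base, and let $\mu$ be the number of shorter lengths that are missing. Exactly $N-t-\mu-2$ lengths occur, and Theorem~\ref{thm:lower} gives $N<(\mu+5)4^t\le5\cdot4^{t+\mu}$. \qed
\end{proof}

\section{Graphs of Maximum Degree Two}

We now turn to disjoint unions of paths and cycles. For the $n$-vertex graphs in this family, the least order of an induced-universal graph lies between $11\lfloor n/6\rfloor$~\cite{ELO} and $2n-1$~\cite{AAHKS}.

Let $M_1=24$, $M_{i+1}=M_i!$ and $M=M_{61}$. Put
\[
 P=\{aM+M_i: a\in\mathbb Z,\ 1\le i\le61\},\qquad Q=P+\{-2,-1,1,2,3\}.
\]
All elements of $P$ are multiples of $24$. Define an infinite graph $\Gamma$ with vertices $o_i$ for $i\in\mathbb Z$, and $r_i$ for those $i\in\mathbb Z$ with $i+1\notin P$. Its edges are all pairs $o_io_{i+2}$, and all pairs $r_io_j$ with $|i-j|\le1$ and $j\notin P$.

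With $P$ replaced by the empty set, this is essentially the construction of~\cite{AAHKS}. Our version has only $2M-61$ vertices in each period of $M$ indices.

\begin{lemma}[Packing Equal Components]\label{lem:pack}
Let $F$ be a disjoint union of copies of one path or cycle. Then $\Gamma$ has an induced copy of $F$ within $|V(F)|/(M-30)+O(1)$ consecutive periods, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $k$ be the order of a component. For $k\le3$, the following sets induce disjoint copies of the component, with $M$ vertices per period:
\begin{itemize}
\item single vertices: all $r_i$, and all $o_p$ with $p\in P$;
\item single edges: $\{r_i,o_{i+1}\}$ and $\{o_{i+2},r_{i+3}\}$ for $i\equiv1\pmod4$;
\item three-vertex paths: $\{r_i,o_{i+1},r_{i+1}\}$ for $i\equiv0\pmod3$;
\item triangles: $\{o_{i-1},r_i,o_{i+1}\}$ for $i\equiv0\pmod3$.
\end{itemize}

Let $k\ge4$, and call $[s,s+k)$ a \emph{slot} if $s,s+k\notin Q$. In a slot, the vertices $o_{s+1},\dots,o_{s+k-2}$ induce two paths, whose right ends are joined through $r_{s+k-2}$. Adding $r_{s+1}$ gives an induced $k$-cycle, and adding $r_s$ instead gives an induced $k$-vertex path. The condition $s,s+k\notin Q$ ensures that these vertices and edges exist. Copies in disjoint slots are disjoint and nonadjacent.

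We choose slots greedily, starting at $0$. Let $s\notin Q$ be the current position. If $s+k\notin Q$, we use $[s,s+k)$. Otherwise we \emph{shift} to the first slot $[s',s'+k)$ with $s'>s$. In either case we continue from the end of the chosen slot. Any eleven consecutive integers contain at most five elements of $Q$, so $s'\le s+10$. For $k=4$ no shift occurs, so assume $k\ge5$.

Charge each shift to the element $p\in P$ with $p-2\le s+k\le p+3$. The values of $s+k$ at successive shifts differ by at least $k+1\ge6$, so the charged elements strictly increase. Fix $a$, and divide the elements $aM+M_i$ with $1\le i\le61$ into three groups.
\begin{itemize}
\item Those with $M_i<k$. All values of $s+k$ that could be charged to them lie in an interval of length less than $k$. They receive at most one charge in total.
\item The first one with $M_i\ge k$, if it exists. It receives at most one charge.
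\item The remaining ones. These are all multiples of $k$. Suppose that a shift is charged to one of them, $p$, which is not the last. The next element of $P$ exceeds $p+k+2$, so $[p,p+k)$ is a slot. Hence $p-k-1\le s'\le p$. If $s'\equiv\beta\pmod k$ for some $\beta\in\{-2,-1,1,2,3\}$, then $p+\beta-s'$ is a multiple of $k$ in $[-2,k+4]$. It equals $0$ or $k$, which contradicts $s',s'+k\notin Q$. Positions stay congruent to $s'$ modulo $k$ until the next shift, so that shift is not charged to a multiple of $k$. This group also receives at most one charge.
\end{itemize}
Thus at most three shifts, wasting at most $30$ indices, are charged to each period. If the chosen slots end in the $D$th period, then $(D-1)M\le|V(F)|+30D$, and the lemma follows. \qed
\end{proof}

\begin{theorem}[The Constant Two is Not Optimal]\label{thm:two}
There is a constant $\varepsilon>0$ such that the $n$-vertex graphs of maximum degree at most two have an induced-universal graph of order $(2-\varepsilon)n+O(\sqrt n)$.
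\end{theorem}

\begin{proof}
Such a graph has $O(\sqrt n)$ isomorphism types of components. Embed the components of each type by Lemma~\ref{lem:pack}, leaving one empty period between consecutive types. All of them fit into a fixed stretch of $n/(M-30)+O(\sqrt n)$ periods. Each period has $2(M-30)-1$ vertices, so we may take $\varepsilon=1/(M-30)$. \qed
\end{proof}

\section{Motivation Revisited}\label{sec:revisited}

The potential $\Phi$ explains the examples of Section~\ref{sec:motivation}. In (a), each new vertex contributes one arc, and the arcs between the ears are never omitted. So $t$ ears support chains of length only $t$.

The fan in (b) has many induced cycles, but every chain has length at most two. This is why its many lengths do not affect the lower bound.

In (c), first use $x$, then both $x$ and $x'$, and then the long jump through $x'$. The potential takes the values $1,2,3$. The last step needs no new vertex, because it merges two arcs. The coarse module repeats this pattern. Lemma~\ref{lem:small} obtains $v$ scales by introducing $v$ vertices, and Lemma~\ref{lem:large} obtains almost $v$ more by merging their arcs. The permutation $\rho$ ensures that the dependence seen in (c) affects only low-order digits, which the fine module then corrects.

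\section{Related Works}

The closest work is that of Abrahamsen et al.~\cite{AAHKS}, who introduced the distinction between decoders that know $n$ and those that do not, and proved the earlier bounds for cycles quoted above. Their graph of order $2n-1$ confirmed a conjecture of Esperet, Labourel and Ochem~\cite{ELO}. They also obtained $11n/6+O(1)$ when all components have at most six vertices, and when all have at least ten. Gavoille and Jacques~\cite{GJ} generalised the $11n/6$ lower bound to unions of small cliques. Shur and Rubinchik~\cite{SR} study distance labels for cycles, and point to the gap between $\sqrt[3]{n}$ and $\sqrt n$ for adjacency labels.

For larger families, Alon~\cite{Alon} determined the optimal order asymptotically for all $n$-vertex graphs. Alon and Nenadov~\cite{AN} determined it up to a constant factor for each fixed maximum degree.

If the cycles need not be induced, the corresponding question is Bondy's problem on the number of chords needed to make an $n$-cycle pancyclic~\cite{Bondy}. Shortcuts with binary weights, as in our ears, are a standard device there. The leading term in that problem is $\log n$, and the lower bound comes from counting cycles. Corollary~\ref{cor:lengths} is an analogue of the results of Moon and Moser~\cite{MM} and Spencer~\cite{Spencer} on the number of distinct sizes of maximal cliques.

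\section{Conclusions}

We have shown that an induced-universal graph for the cycles of length at most $n$ needs $(\frac12+o(1))\log n$ additional vertices, and that the optimal order rises to $\sqrt n$ for nested sequences. Both lower bounds come from the fact that $t$ outer vertices support chains of length at most $2t$. The lower-order term of $g(n)$ and the constant in the nested case remain open. So does the leading constant for graphs of maximum degree two, which is at least $11/6$ and is now known to be less than $2$.

\end{document}
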